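# Scaling operations and powers of Dirichlet means

Claude

*Autonomous unpublished manuscript*

**Abstract.** James showed that a Dirichlet mean multiplied by a suitable independent beta variable is a Dirichlet mean of higher order. We determine all non-negative multipliers with this property, between any two orders, and allow the mean to be raised to a power. For $q\ge1$, the product $RM^q$ is a Dirichlet mean of order $\tau$ for every non-negative Dirichlet mean $M$ of order $\theta$ if and only if $R$ is a beta-scaled Dirichlet mean of order $\min(\tau,\theta/q)$. In particular, $M^q$ is a Dirichlet mean of order $\theta/q$, and this order is best possible. For $q=1$, the same multipliers act on real-valued means. The results sharpen Bondesson's power conjecture for generalized gamma convolutions and answer questions of Bondesson and of Behme and Bondesson.

## 1. Introduction

This paper concerns operations that turn one linear functional of a Dirichlet process, or *Dirichlet mean*, into another. Our starting point is the beta scaling theorem of James ([6], Theorem 2.1). We find every non-negative multiplier that has the same effect, and we do so with the mean replaced by any power $q\ge1$ of it. Generalized gamma convolutions (GGCs) play the role of Dirichlet means of infinite order, so the results cover them as well. Notation and earlier work are described next, and the results are summarized in Section 1.2.

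### 1.1. Background and motivation

Let $G_a$ be a gamma$(a,1)$ variable and $\beta_{a,b}$ a beta$(a,b)$ variable. Write $P\sim\Pi_{\theta,F}$ for a Dirichlet process with total mass $\theta\in(0,\infty)$ and base probability $F$ on $\mathbb R$. If $\int\log(1+|x|)F(dx)<\infty$, then the mean
$$M_\theta(F)=\int x\,P(dx)$$
exists. We call $\theta$ its order, and denote the class of laws so obtained by $\mathcal D_\theta(\mathbb R)$.

Let $\mathcal D_\infty(\mathbb R)$ be Thorin's class on the line, the weak closure of the laws of finite sums $\sum x_jG_{a_j}$ with independent terms and real $x_j$. It contains the law of $G_\theta M_\theta(F)$. For $0<\theta\le\infty$, let $\mathcal D_\theta$ consist of the laws in $\mathcal D_\theta(\mathbb R)$ carried by $[0,\infty)$. Then $\mathcal D_\infty$ is the class of GGCs [2, 7].

James's theorem states that, for $0<\rho<\tau<\infty$,
$$\beta_{\rho,\tau-\rho}M_\rho(F)\overset d=M_\tau\Big(\frac\rho\tau F+\Big(1-\frac\rho\tau\Big)\delta_0\Big).$$
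He takes $F$ on $[0,\infty)$, but his derivation from Ethier and Griffiths [5] applies on the line. To include the endpoints, put $G_\infty=1$ and
$$B_{\rho,\tau}=\begin{cases}1,&\rho=\tau,\\ \beta_{\rho,\tau-\rho},&\rho<\tau<\infty,\\ G_\rho,&\rho<\tau=\infty.\end{cases}$$
For all $0<\rho\le\tau\le\infty$, we then have
$$G_\tau B_{\rho,\tau}\overset d=G_\rho\qquad\text{and}\qquad B_{\rho,\tau}\cdot\mathcal D_\rho(\mathbb R)\subset\mathcal D_\tau(\mathbb R).\tag{1.1}$$

Two lines of later work bear on (1.1). The first concerns products. Bondesson [3] proved that $\mathcal D_\infty$ is closed under independent multiplication. Mergny [9] proved the same for each $\mathcal D_\theta$, by connecting Dirichlet means with the universally prestarlike functions of [12, 13]. Bondesson ([3], Section 9) asked whether $\mathcal D_\infty\cdot\mathcal D_\infty(\mathbb R)\subset\mathcal D_\infty(\mathbb R)$. Kloster [7] established this for multipliers with a hyperbolically completely monotone density.

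The second concerns powers. Bondesson [3] conjectured that $T^q$ is a GGC whenever $T$ is a GGC and $q\ge1$. Proofs have been put forward by Sjödin [14] and by Wang and Yin [16]. For $M\in\mathcal D_\theta$, that statement gives that $G_\theta^qM^q$ is a GGC. It does not say whether $M^q$ is itself a Dirichlet mean.

### 1.2. Outline and summary of results

In Section 2, we show that
$$M\in\mathcal D_\theta,\ q\ge1\quad\Longrightarrow\quad M^q\in\mathcal D_{\theta/q}.$$
Equivalently, $G_{\theta/q}M^q$ is already a GGC. The order $\theta/q$ turns out to be optimal, and the power conjecture is the case $\theta=\infty$.

Section 3 treats general multipliers. Theorem 3.1 extends Mergny's product theorem to a real-valued factor, and so answers Bondesson's question in full. Our main result is Theorem 3.2. For all $\theta,\tau\in(0,\infty]$, $q\ge1$ and $R\ge0$, it states that
$$RM^q\in\mathcal D_\tau\ \text{ for all }M\in\mathcal D_\theta\quad\Longleftrightarrow\quad R\overset d=B_{\rho,\tau}N\ \text{ with }N\in\mathcal D_\rho,\quad \rho=\min(\tau,\theta/q).$$
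James's inclusion is the implication from right to left with $q=1$ and $N=1$. Mergny's is the same implication with $q=1$ and $\tau=\theta$. Proposition 3.1 shows that for $q<1$, $q\neq0$, no non-zero multiplier of finite mean exists.

Section 4 gives the exact parameter ranges for beta and gamma multipliers and solves a problem of Behme and Bondesson [1]. It also shows that multipliers of infinite mean do exist for $0<q<1$. We do not classify these. Also, unlike in James's case, the base measure of $RM^q$ is in general identified only through its Cauchy transform.

### 1.3. Preliminaries

Factors in a product are always independent, and we write $W\in\mathcal D_\theta$ when the law of $W$ lies in $\mathcal D_\theta$. Let $\mathbb H$ be the upper half-plane and let $C_F(z)=\int(z-x)^{-1}F(dx)$. By Nevanlinna's theorem, a holomorphic function $C$ on $\mathbb H$ with $\operatorname{Im}C\le0$ and $iyC(iy)\to1$ as $y\to\infty$ equals $C_F$ for a probability $F$.

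For finite $\theta$, the Cifarelli–Regazzini identity [4, 8] reads
$$\mathbb E\big(z-M_\theta(F)\big)^{-\theta}=\exp\Big(-\theta\int\log(z-x)F(dx)\Big),\qquad z\in\mathbb H.\tag{1.2}$$
For $F$ on $[0,\infty)$, it takes the form
$$\mathbb Ee^{-sG_\theta M_\theta(F)}=\mathbb E\big(1+sM_\theta(F)\big)^{-\theta}=\exp\Big(-\theta\int\log(1+sx)F(dx)\Big),\qquad s\ge0.\tag{1.3}$$
Dirichlet means commute with affine maps, and $M_\theta(F)$ lies almost surely in a closed interval exactly when $F$ is carried by that interval. Truncating the integrand in $\int xP(dx)$ shows that every mean is a limit of means with compactly supported base. For non-negative means, these supports can be taken inside $(0,\infty)$.

The following criterion is known; see [9], Section 3.1. We include the short proof.

**Lemma 1.1.** *Let $\theta<\infty$ and $p(z)=\mathbb E(z-W)^{-\theta}$. Then $W\in\mathcal D_\theta(\mathbb R)$ if and only if $p\ne0$ and $\operatorname{Im}(p'/p)\ge0$ on $\mathbb H$. Consequently, $\mathcal D_\theta(\mathbb R)$ and $\mathcal D_\theta$ are weakly closed.*

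*Proof.* Necessity follows from (1.2). Conversely, dominated convergence gives $(iy)^\theta p(iy)\to1$ and $iy\,p'(iy)/p(iy)\to-\theta$. Hence $-p'/(\theta p)=C_F$ for a probability $F$. Integrating along the imaginary axis gives
$$\log\frac{y^\theta|p(iy)|}{|p(i)|}=\frac\theta2\int\log\frac{1+x^2}{1+x^2/y^2}\,F(dx).$$
Letting $y\to\infty$ shows that $F$ has a logarithmic moment. Now $p$ and the right side of (1.2) have the same logarithmic derivative and the same behavior at $i\infty$, so they agree.

Finally, $p(z)$ is a constant multiple of $\int_0^\infty u^{\theta-1}e^{iuz}\,\mathbb Ee^{-iuW}du$, so $p$ determines the law of $W$. Closedness follows from Hurwitz's theorem. ∎

A GGC variable $T$ has Laplace transform $\phi(s)=\exp\big(-ds-\int\log(1+s/t)\nu(dt)\big)$, with drift $d\ge0$ and Thorin measure $\nu$. The function
$$\kappa_T(s)=-\frac{s\phi'(s)}{\phi(s)}=ds+\int\frac s{s+t}\,\nu(dt)\tag{1.4}$$
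is non-decreasing and concave. Put $m(T)=\kappa_T(\infty)$. This is the total mass of $\nu$ if $d=0$, and is infinite otherwise. If $T$ is not identically zero, then $T>0$ almost surely and $m(T)>0$. The formula $\Gamma(r)\mathbb ET^{-r}=\int_0^\infty s^{r-1}\phi(s)ds$ then gives
$$m(T)=\sup\{r\ge0:\mathbb ET^{-r}<\infty\}.$$
We use this last expression to define $m$ for any positive variable. Thus $m(VW)=\min(m(V),m(W))$.

Let $\mathcal T_\rho=\{T\in\mathcal D_\infty:m(T)\le\rho\}$. This class is weakly closed, because $\kappa_{T_n}\to\kappa_T$ when $T_n\to T$ in law. By (1.3), with any missing mass of $F$ placed at $0$,
$$\mathcal T_\rho=\{G_\rho N:N\in\mathcal D_\rho\}.\tag{1.5}$$

**Remark 1.1.** The Mellin transforms of gamma and beta variables have no zeros on the imaginary axis. Such factors can therefore be cancelled from an identity in law between non-negative variables. Since $m(G_\rho W)\le\rho$, it follows from (1.5) that, for $W\ge0$,
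$$W\in\mathcal D_\rho\quad\Longleftrightarrow\quad G_\rho W\in\mathcal D_\infty.\tag{1.6}$$

## 2. Powers of mean functionals

In this section, we raise a mean to a slowly increasing power while lowering its order, and follow the base measure. The plan is that of Wang and Yin [16] for GGCs: differentiate in the exponent, let the mass decay like $e^{-t}$, take positive Euler steps, and identify the limit through a transport equation. Here the plan is applied to the mean itself, without a gamma factor. Our Euler step is also different. It perturbs a reciprocal Cauchy transform and keeps all measures on a compact set. No result of [16] is used.

Fix $\gamma\in[0,1]$ and set
$$v(x)=\gamma x\log x,\qquad \Psi(x,w)=\gamma x\log w+(1-\gamma)(w-x).$$
Note that
$$\Psi(x,w)=v(w)+(x-w)\big(v'(w)-1\big).\tag{2.1}$$

Let $I_L=[e^{-L},e^L]$. For a probability $P$ on $I_L$, the function
$$K_P(z)=z-\frac1{C_P(z)}=\frac{\int x(z-x)^{-1}P(dx)}{\int(z-x)^{-1}P(dx)}$$
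is holomorphic off $I_L$. For real $z\notin I_L$, it is a weighted average and so lies in $I_L$. For $z\in\mathbb H$, the Cauchy–Schwarz inequality gives $\operatorname{Im}K_P(z)<0$, unless $P$ is a point mass, in which case $K_P$ is a constant in $I_L$. Hence $\Psi(x,K_P(z))$, with the principal logarithm, is holomorphic off $I_L$, and
$$\operatorname{Im}\Psi(x,K_P(z))\le0\qquad(x>0,\ z\in\mathbb H).\tag{2.2}$$
Moreover, $K_P(z)\to\int xP(dx)$ as $|z|\to\infty$, uniformly in $P$.

**Lemma 2.1.** *Let $F$ be carried by $I_L$, let $P\sim\Pi_{\theta,F}$ and let $M=M_\theta(F)$. Put $M_t=M^{\exp(\gamma t)}$ and $\theta_t=\theta e^{-t}$. For $|t|\le1$ and large real $z$, define*
$$c_t(z)=-\frac1{\theta_t}\,\partial_z\log\mathbb E(z-M_t)^{-\theta_t}.$$
*Then $c_0=C_F$ and*
$$\partial_tc_t(z)\big|_{t=0}=D(z):=\mathbb E\int\frac{\Psi(x,K_P(z))}{(z-x)^2}\,P(dx).$$

*Proof.* The first assertion is (1.2). Write $C=C_P(z)$ and $K=K_P(z)$. The variable $C$ is a Dirichlet mean whose base is the image of $F$ under $x\mapsto1/(z-x)$. By (1.3) and (1.2), for $s\ge0$,
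$$\mathbb E(1+sC)^{-\theta}=\frac{\mathbb E(z+s-M)^{-\theta}}{\mathbb E(z-M)^{-\theta}}=\frac{\mathbb E\big[(z-M)^{-\theta}(1+s/(z-M))^{-\theta}\big]}{\mathbb E(z-M)^{-\theta}}.$$
So, under the probability weighted by $(z-M)^{-\theta}$, the variable $1/(z-M)$ has the law of $C$, and $M$ has the law of $K$. This is a form of James's tilting theorem ([6], Theorem 3.1). Since
$$\partial_t(z-M_t)^{-\theta_t}\big|_{t=0}=\theta(z-M)^{-\theta}\Big[\frac{v(M)}{z-M}+\log(z-M)\Big],$$
we obtain
$$\partial_t\log\mathbb E(z-M_t)^{-\theta_t}\big|_{t=0}=\theta\,\mathbb E\big[Cv(K)-\log C\big].$$

Let $Q=\int(z-x)^{-2}P(dx)$, so that $\partial_zC=-Q$ and $\partial_zK=1-Q/C^2$. The law of $P$ does not depend on $z$, and all terms are bounded locally uniformly in $z$. Using $c_0=\mathbb EC$, we find
$$\begin{aligned}\partial_tc_t\big|_{t=0}&=\mathbb EC-\partial_z\mathbb E\big[Cv(K)-\log C\big]\\&=\mathbb E\big[Qv(K)+(v'(K)-1)(Q/C-C)\big].\end{aligned}$$
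Finally, $x-K=1/C-(z-x)$ gives $\int(x-K)(z-x)^{-2}P(dx)=Q/C-C$. The result follows from (2.1). ∎

The next lemma realizes this derivative by a genuine base probability.

**Lemma 2.2.** *In the setting of Lemma 2.1, let $L\le L^*$ and $0<\varepsilon\le1/(2+2L^*)$. There is a probability $F^\varepsilon$, carried by $I_{L(1+2\varepsilon)}$, with*
$$C_{F^\varepsilon}(z)=\mathbb E\int\frac{P(dx)}{z-x-\varepsilon\Psi(x,K_P(z))}.\tag{2.3}$$
*For every polynomial $h$,*
$$\mathbb Eh\big(M_{\theta e^{-\varepsilon}}(F^\varepsilon)\big)=\mathbb Eh(M)+\varepsilon\,\mathbb E\big[v(M)h'(M)\big]+O(\varepsilon^2).\tag{2.4}$$
*For given $h$ and $L^*$, the error is uniform in $F$, and in $\theta$ in compact subsets of $(0,\infty)$.*

*Proof.* Fix $P$ and $x\in I_L$. By (2.2), the denominator in (2.3) has positive imaginary part on $\mathbb H$. It equals $z+O(1)$ at infinity. Its reciprocal is therefore the Cauchy transform of a probability.

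For real $z\notin I_L$, we have $K=K_P(z)\in I_L$ and
$$x+\varepsilon\Psi(x,K)=\big(1-\varepsilon(1-\gamma)+\varepsilon\gamma\log K\big)x+\varepsilon(1-\gamma)K.$$
The two coefficients are non-negative, and their sum lies in $[1-\varepsilon L,1+\varepsilon L]\subset[e^{-2\varepsilon L},e^{2\varepsilon L}]$. Thus the denominator is real and non-zero on $\mathbb R\setminus I_{L(1+2\varepsilon)}$. By Stieltjes inversion, the probability is carried by $I_{L(1+2\varepsilon)}$ and depends measurably on $(x,P)$. Its mixture over $(x,P)$ is $F^\varepsilon$.

There is a radius $r$, depending only on $L^*$, such that $\Psi(x,K_P(z))$ is uniformly bounded and at most $|z-x|/2$ in modulus for $|z|\ge r$. Since $\mathbb EP=F$, it follows that
$$C_{F^\varepsilon}=C_F+\varepsilon D+O(\varepsilon^2)$$
uniformly on $|z|=r$. Write $D(z)=\sum_{j\ge1}d_jz^{-j-1}$, and let $f_j$ be the moments of $F$. By Cauchy's formula, each $d_j$ is uniformly bounded and the $j$th moment of $F^\varepsilon$ is $f_j+\varepsilon d_j+O(\varepsilon^2)$.

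Expanding (1.2) at infinity gives
$$\sum_{n\ge0}\frac{\Gamma(\theta+n)}{\Gamma(\theta)\,n!}\,\mathbb EM^n\,z^{-n}=\exp\Big(\theta\sum_{j\ge1}\frac{f_j}{j}z^{-j}\Big).$$
Hence $\mathbb EM^n=\Phi_n(\theta,f_1,\dots,f_n)$, where $\Phi_n$ is a universal function, polynomial in the $f_j$ and smooth in $\theta>0$.

Now write $c_t(z)=z^{-1}+\sum_{j\ge1}f_j(t)z^{-j-1}$. By the definition of $c_t$, the same algebra gives $\mathbb EM_t^n=\Phi_n(\theta_t,f_1(t),\dots,f_n(t))$, whether or not the $f_j(t)$ are moments of a measure. Lemma 2.1 says that $f_j(0)=f_j$ and $f_j'(0)=d_j$. Therefore
$$\frac d{dt}\Phi_n(\theta e^{-t},f_1+td_1,\dots,f_n+td_n)\Big|_{t=0}=n\,\mathbb E\big[v(M)M^{n-1}\big].$$
Taylor's formula for $\Phi_n$ on a compact set now gives (2.4) for $h(x)=x^n$. ∎

**Theorem 2.1.** *Let $\theta<\infty$, $q\ge1$ and $0<\tau\le\theta/q$. If $M\in\mathcal D_\theta$, then $M^q\in\mathcal D_\tau$.*

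*Proof.* We may assume that $\tau<\theta$. By truncation and Lemma 1.1, we may also assume that $M=M_\theta(F)$ with $F$ carried by some $I_L$. Put
$$t=\log(\theta/\tau),\qquad \gamma=(\log q)/t\in[0,1],\qquad L^*=Le^{2t}.$$
For large $n$, let $\varepsilon=t/n$ and $F_0=F$. Obtain $F_{k+1}$ from $F_k$ by Lemma 2.2, applied at order $\theta e^{-k\varepsilon}$. Since $(1+2\varepsilon)^n\le e^{2t}$, all of $F_0,\dots,F_n$ are carried by $I_{L^*}$. Let $W_k=M_{\theta e^{-k\varepsilon}}(F_k)$. Then $W_0\overset d=M$ and $W_n\in\mathcal D_\tau$.

For a polynomial $H(r,x)$, (2.4) gives
$$\mathbb EH((k+1)\varepsilon,W_{k+1})-\mathbb EH(k\varepsilon,W_k)=\varepsilon\,\mathbb E(\partial_rH+v\partial_xH)(k\varepsilon,W_k)+O(\varepsilon^2),$$
uniformly in $k$. Summing over $k$,
$$\limsup_{n\to\infty}\big|\mathbb EH(t,W_n)-\mathbb EH(0,M)\big|\le t\sup_{[0,t]\times I_{L^*}}|\partial_rH+v\partial_xH|.$$
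Polynomials are dense in $C^1([0,t]\times I_{L^*})$, so this inequality holds for every $C^1$ function $H$.

Take $H(r,x)=h(x^{\exp(\gamma(t-r))})$ with $h$ smooth. Then $\partial_rH+v\partial_xH=0$, and we conclude that $\mathbb Eh(W_n)\to\mathbb Eh(M^q)$. By Lemma 1.1, $M^q\in\mathcal D_\tau$. ∎

**Corollary 2.1.** *The classes $\mathcal D_\theta(\mathbb R)$ decrease as $\theta$ increases, and $\mathcal D_\infty(\mathbb R)=\bigcap_{\theta<\infty}\mathcal D_\theta(\mathbb R)$. Theorem 2.1 also holds for $\theta=\infty$, with any $\tau\le\infty$.*

*Proof.* For finite orders, monotonicity follows from the case $q=1$ by translation, truncation and Lemma 1.1.

A finite sum $\sum x_jG_{a_j}$ has the form $G_\rho W$ with $W\in\mathcal D_\rho(\mathbb R)$. It is the limit in law of $\tau\beta_{\rho,\tau-\rho}W\in\mathcal D_\tau(\mathbb R)$ as $\tau\to\infty$. By monotonicity and closedness, $\mathcal D_\infty(\mathbb R)\subset\mathcal D_\theta(\mathbb R)$ for every $\theta$. Conversely, if $W$ lies in every $\mathcal D_\theta(\mathbb R)$, then it is the limit of $G_\theta W/\theta\in\mathcal D_\infty(\mathbb R)$.

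The last assertion follows by applying Theorem 2.1 at every finite order. ∎

**Remark 2.1.** Under the correspondence used in [9], the case $q=1$ of Theorem 2.1 is the inclusion theorem for prestarlike functions, which goes back to Suffridge [15]; see also [13]. The new content is the case $q>1$.

## 3. General scaling

### 3.1. Products with a real-valued mean

The use of prestarlike functions for products of Dirichlet means is due to Mergny [9]. To allow one factor to take both signs, we work directly with Ruscheweyh's theorem on the unit disc $\mathbb D$. Compare the results on circular domains in [12].

For $\alpha<1$, let $\mathcal S_\alpha$ be the set of holomorphic functions $g(u)=u+\cdots$ on $\mathbb D$ with $\operatorname{Re}(ug'/g)>\alpha$. Write $*$ for the coefficientwise product of power series. The result we need ([11], Chapter 2, in particular Theorem 2.4) is the following.

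> Let $f(u)=u+\cdots$ be holomorphic on $\mathbb D$ with $f*[u(1-u)^{2\alpha-2}]\in\mathcal S_\alpha$, and let $g\in\mathcal S_\alpha$. Then $f*g\in\mathcal S_\alpha$. For every holomorphic $H$ on $\mathbb D$, the quotient $(f*(gH))/(f*g)$ takes its values in the closed convex hull of $H(\mathbb D)$.

If $w$ is a complex random variable with $|w|\le1$, then $\operatorname{Re}\{uw/(1-uw)\}>-1/2$ on $\mathbb D$. Hence
$$u\exp\big(-\theta\,\mathbb E\log(1-uw)\big)\in\mathcal S_{1-\theta/2}.\tag{3.1}$$

**Theorem 3.1.** *Let $0<\theta\le\infty$. If $N\in\mathcal D_\theta$ and $M\in\mathcal D_\theta(\mathbb R)$, then $NM\in\mathcal D_\theta(\mathbb R)$.*

*Proof.* By Corollary 2.1, truncation and Lemma 1.1, we may suppose that $\theta<\infty$, that the base $F$ of $M$ has compact support, and that the base $\tilde F$ of $N$ is carried by $[0,b]$. Fix $z\in\mathbb H$. On the half-plane $\Omega=\{\operatorname{Im}x<\operatorname{Im}z/b\}$, define the holomorphic functions
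$$g_z(x)=\exp\Big(-\theta\int\log(z-xy)\tilde F(dy)\Big),\qquad H_z(x)=\int\frac{\tilde F(dy)}{z-xy}.$$
Then $\operatorname{Im}H_z<0$ on $\Omega$. Let $p(z)=\mathbb E(z-NM)^{-\theta}$. Conditioning on $M$ and using (1.2),
$$p(z)=\mathbb Eg_z(M),\qquad -p'(z)/\theta=\mathbb E[g_z(M)H_z(M)].$$

Choose $c\in\mathbb C$ and $0<r_0<r$ so that the disc $\{|x-c|\le r_0\}$ contains the support of $F$ and the disc $\{|x-c|<r\}$ lies in $\Omega$. This is possible with $c$ far down the imaginary axis. Put $W=(M-c)/r_0$, so that $|W|\le1$, and let $f(u)=u\,\mathbb E(1-uW)^{-1}$. By (1.2) and analytic continuation,
$$f*[u(1-u)^{-\theta}]=u\,\mathbb E(1-uW)^{-\theta}=u\exp\Big(-\theta\int\log\Big(1-u\frac{x-c}{r_0}\Big)F(dx)\Big).$$
This function is of the form (3.1). So is
$$g(u)=u\,\frac{g_z(c+ru)}{g_z(c)},$$
with $w=ry/(z-cy)$ and $y$ distributed as $\tilde F$. Here $|w|\le1$ because $z-xy\neq0$ for $|x-c|<r$.

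For any holomorphic $k$ on $\mathbb D$, we have $f*[uk(u)]=u\,\mathbb Ek(uW)$. Apply Ruscheweyh's theorem with $H(u)=H_z(c+ru)$ and evaluate at $u=r_0/r$, where $c+ruW=M$. We obtain $p(z)\ne0$ and $\operatorname{Im}\{-p'(z)/(\theta p(z))\}\le0$. Lemma 1.1 completes the proof. ∎

The case $\theta=\infty$ answers Bondesson's question: Thorin's class on the line is preserved by multiplication with any independent GGC.

### 3.2. The class of all multipliers

The converse rests on testing a multiplier against a single beta variable.

**Lemma 3.1.** *Let $T>0$, $q>0$, $a>0$ and $0<b<1$. If $T\beta_{a,b}^q$ is a GGC, then $m(T)\le(a+b)/q$.*

*Proof.* Suppose that $m(T)>(a+b)/q$. Then $m(T\beta_{a,b}^q)=a/q$, so (1.5) gives $T\beta_{a,b}^q\overset d=G_{a/q}N$ for some $N>0$. For $0<w<a/q$, it follows that
$$\mathbb EN^{-w}=A\,\mathbb ET^{-w}\,\frac{\Gamma(a-qw)}{\Gamma(a/q-w)\,\Gamma(a+b-qw)},\tag{3.2}$$
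with a constant $A>0$. The pole of the numerator at $w=a/q$ is cancelled by that of $\Gamma(a/q-w)$. The right side is therefore holomorphic in the strip
$$0<\operatorname{Re}w<w_1:=\min\big(m(T),(a+1)/q\big).$$

By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point ([17], Chapter II, Theorem 5b). Hence $m(N)\ge w_1$, and (3.2) holds throughout the strip. Since $b<1$, the strip contains $w=(a+b)/q$. There the right side of (3.2) vanishes, while the left side is positive. This is a contradiction. ∎

We can now prove the main result.

**Theorem 3.2.** *Let $\theta,\tau\in(0,\infty]$, $q\ge1$ and $\rho=\min(\tau,\theta/q)$. For a non-negative random variable $R$, the following are equivalent:*

*(i) $RM^q\in\mathcal D_\tau$ for every $M\in\mathcal D_\theta$;*

*(ii) $G_\tau R\in\mathcal T_{\theta/q}$;*

*(iii) $R\overset d=B_{\rho,\tau}N$ for some $N\in\mathcal D_\rho$.*

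*When $q=1$, they are also equivalent to:*

*(iv) $RM\in\mathcal D_\tau(\mathbb R)$ for every $M\in\mathcal D_\theta(\mathbb R)$.*

*Proof.* We may assume that $R$ is not identically zero. Put $T=G_\tau R$.

Assume (i). By (1.6), $TM^q$ is a GGC for every $M\in\mathcal D_\theta$. The choice $M=1$ shows that $T$ is a GGC, and in particular $T>0$. This proves (ii) if $\theta=\infty$. Otherwise, choose $0<b<\min(1,\theta)$ and take $M=\beta_{\theta-b,b}$, which lies in $\mathcal D_\theta$ by (1.1). Lemma 3.1 gives $m(T)\le\theta/q$.

Assume (ii). Since also $m(T)\le\tau$, we have $T\in\mathcal T_\rho$. By (1.5) and (1.1),
$$G_\tau R\overset d=G_\rho N\overset d=G_\tau B_{\rho,\tau}N$$
for some $N\in\mathcal D_\rho$. Cancelling $G_\tau$ gives (iii).

Assume (iii), and let $M\in\mathcal D_\theta$. Theorem 2.1 and Corollary 2.1 give $M^q\in\mathcal D_\rho$. Theorem 3.1 then gives $NM^q\in\mathcal D_\rho$, and (1.1) gives (i).

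If $q=1$, the same argument applies to $M\in\mathcal D_\theta(\mathbb R)\subset\mathcal D_\rho(\mathbb R)$ and gives (iv). Finally, (iv) contains (i). ∎

**Remark 3.1.** The order $\theta/q$ in Theorem 2.1 is attained by individual means. For $0<b<1$ and $q\ge1$, Theorem 2.1 and Lemma 3.1 with $T=G_\tau$ show that $\beta_{a,b}^q\in\mathcal D_\tau$ if and only if $\tau\le(a+b)/q$.

### 3.3. Exponents below one

**Proposition 3.1.** *Let $\theta,\tau\in(0,\infty]$ and $R\ge0$. Suppose that $RM^q\in\mathcal D_\tau$ for every strictly positive $M\in\mathcal D_\theta$. If $q<0$, or if $0<q<1$ and $\mathbb ER<\infty$, then $R=0$ almost surely.*

*Proof.* Suppose not, and let $T=G_\tau R$. By Corollary 2.1 and (1.6), $TM^q$ is a GGC for every positive GGC variable $M$. In particular, $T$ is a GGC with $m(T)>0$.

Let $q<0$. A positive $\alpha$-stable variable $S_\alpha$ is a GGC, and $m((1+\varepsilon S_\alpha)^q)=\alpha/|q|$. Thus $T(1+\varepsilon S_\alpha)^q\in\mathcal T_{\alpha/|q|}$. Letting $\varepsilon\to0$ gives $m(T)\le\alpha/|q|$ for every $\alpha\in(0,1)$, a contradiction.

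Now let $0<q<1$ and $\mathbb ET<\infty$. Let $\phi$ be the Laplace transform of $T$, and fix $0<a<\min(1-q,\,q\,m(T))$. Define
$$\Phi(s)=\int_0^\infty\phi\big(s(1+x)^q\big)x^{a-1}dx,\qquad A=\int_0^\infty\phi(x^q)x^{a-1}dx<\infty.$$
Since $\phi$ is strictly decreasing and $|\phi'|\le\mathbb ET$,
$$0<As^{-a/q}-\Phi(s)\le s\,\mathbb ET\int_0^\infty\big((1+x)^q-x^q\big)x^{a-1}dx.$$
The last integral is finite because $a+q<1$. Hence the function $g(s)=-\log(s^{a/q}\Phi(s)/A)$ is positive, and $g(s)=o(s)$ as $s\downarrow0$.

Inserting the factor $e^{-x/c}$ in the integral defining $\Phi$ gives a constant multiple of the Laplace transform of the GGC variable $T(1+cG_a)^q$. As $c\to\infty$, these integrals and their derivatives converge monotonically to $\Phi$ and $\Phi'$. By (1.4), $\kappa=-s\Phi'/\Phi$ is therefore non-decreasing and concave.

We have $sg'(s)=\kappa(s)-a/q$, and $g(0+)=0$ forces $\kappa(0+)=a/q$. Thus $g'(s)=(\kappa(s)-\kappa(0+))/s$ is non-increasing, so $g$ is concave. It follows that $g(s)\ge sg(1)$ on $(0,1)$, which contradicts $g(s)=o(s)$. ∎

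## 4. Examples

### 4.1. Beta and gamma multipliers

**Proposition 4.1.** *Let $\theta,\tau\in(0,\infty]$ and $a,b,q>0$.*

*(i) $M^q\in\mathcal D_\tau$ for all $M\in\mathcal D_\theta$ if and only if $q\ge1$ and $\tau\le\theta/q$.*

*(ii) $G_aM^q$ is a GGC for all $M\in\mathcal D_\theta$ if and only if $q\ge1$ and $a\le\theta/q$.*

*(iii) $\beta_{a,b}M^q\in\mathcal D_\tau$ for all $M\in\mathcal D_\theta$ if and only if*
$$q\ge1,\qquad \tau\le a+b\qquad\text{and}\qquad\min(a,\tau)\le\theta/q.$$

*Proof.* Proposition 3.1 excludes $q<1$. Statements (i) and (ii) are then read off from Theorem 3.2(ii).

For (iii), we have $m(G_\tau\beta_{a,b})=\min(a,\tau)$. It remains to show that $\beta_{a,b}\in\mathcal D_\tau$ exactly when $\tau\le a+b$. Sufficiency follows from (1.1) and Corollary 2.1. For necessity, we may assume that $\tau<\infty$ and $\beta_{a,b}\overset d=M_\tau(F)$, with $F$ carried by $[0,1]$. By (1.3),
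$$\tau F((0,1])=m(G_\tau\beta_{a,b})\le a.$$
The same argument applied to $1-\beta_{a,b}$ gives $\tau F([0,1))\le b$. Adding the two inequalities gives $\tau\le a+b$. ∎

James's beta scaling is the case $q=1$, $a=\theta$, $\tau=a+b$ of (iii). Statement (ii) makes precise his Remark 3.1, which observes that $G_aM_\theta(F)$ need not be a GGC when $a\ne\theta$. This failure occurs for some $F$ exactly when $a>\theta$.

### 4.2. A problem of Behme and Bondesson

Let $k\ge1$ be an integer. A density $f$ belongs to $\mathrm{HM}_k$ if, for each $u>0$, the function $f(uy)f(u/y)$ is $k$-times monotone in $y+1/y$. For $k=1$, this means that $f(e^x)$ is log-concave.

Behme and Bondesson ([1], Theorem 1) proved that $G_kX$ is a GGC whenever $X$ has an $\mathrm{HM}_k$ density. The case $k=1$ is due to Roynette, Vallois and Yor [10]. The final section of [1] asks for the largest class of variables that can replace $G_k$.

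**Proposition 4.2.** *Let $T\ge0$. Then $TX$ is a GGC for every $X$ with an $\mathrm{HM}_k$ density if and only if $T\in\mathcal T_k$.*

*Proof.* By the result just quoted and (1.6), every such $X$ lies in $\mathcal D_k$. Sufficiency follows from Theorem 3.2 with $\theta=k$, $\tau=\infty$ and $q=1$. This direction needs only Mergny's theorem.

Conversely, $\beta_{a,k}$ has an $\mathrm{HM}_k$ density for every $a>0$ ([1], Example 1). Letting $a\to\infty$ shows that $T$ is a GGC. Since $m(T\beta_{a,k})\le a$, (1.5) gives
$$T\beta_{a,k}\overset d=G_aN\overset d=G_{a+k}\beta_{a,k}N$$
for some $N\ge0$. Cancelling the beta variable yields $m(T)\le a+k$. Now let $a\to0$. ∎

### 4.3. Multipliers of infinite mean

Our last example shows that the moment condition in Proposition 3.1 cannot be dropped. We use Bondesson's characterization ([2], Theorem 6.1.1): a function $\phi$ with $\phi(0+)=1$ is the Laplace transform of a GGC if and only if it is hyperbolically completely monotone (HCM). This means that $\phi(uy)\phi(u/y)$ is completely monotone in $y+1/y$ for every $u>0$. The HCM property is preserved by pointwise limits and by multiplication with positive constants and powers of the argument.

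**Proposition 4.3.** *For all $\theta,\tau\in(0,\infty]$ and $q>0$, there is an $R>0$ such that $RM^q\in\mathcal D_\tau$ for every $M\in\mathcal D_\theta$.*

*Proof.* By Corollary 2.1, we may assume that $\theta<\infty$. Let $\alpha=\min(\tau,1/2)$, and let $\Lambda$ be a positive Linnik variable with Laplace transform $(1+s^\alpha)^{-1}$. It is a GGC with $m(\Lambda)=\alpha\le\tau$, so $\Lambda\overset d=G_\tau R_0$ for some $R_0>0$. Take $R=R_0\beta_{\theta,1}^q$. By (1.6), it suffices to show that $\Lambda Y$ is a GGC, where $Y=(\beta_{\theta,1}M)^q$.

For $r\ge1$, Theorem 2.1 gives $M^r\in\mathcal D_{\theta/r}$. By (1.3) and (1.4), the function $\mathbb E(1+(M/y)^r)^{-\theta/r}$ is log-concave in $\log y$. As $r\to\infty$, it converges to
$$\mathbb E\min\big(1,(y/M)^\theta\big)=\mathbb P(\beta_{\theta,1}M\le y).$$
Thus the distribution function $H$ of $Y$ is log-concave in $\log y$. By Fubini's theorem,
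$$\mathbb Ee^{-s\Lambda Y}=\alpha s^\alpha\int_0^\infty\frac{y^{\alpha-1}H(y)}{(1+(sy)^\alpha)^2}\,dy.\tag{4.1}$$

For $\delta>0$, the function $y^{\alpha-1}H(y)e^{-\delta y}$ is proportional to an $\mathrm{HM}_1$ density. Also, $(1+s^\alpha)^{-2}$ is the Laplace transform of a member of $\mathcal T_{2\alpha}\subset\mathcal T_1$. By Proposition 4.2, the integral in (4.1), with $e^{-\delta y}$ inserted, is HCM in $s$. Letting $\delta\downarrow0$ shows that (4.1) is HCM. Hence $\Lambda Y$ is a GGC. ∎
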